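\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\rk}{rk}

\title{Forbidden induced subposets with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a poset $P$, let $\La^{\#}(n,P)$ be the maximum size of a family in $2^{[n]}$ with no induced copy of $P$. Extending a theorem of Bukh, Boehnlein and Jiang proved that $\La^{\#}(n,P)=(h-1+o(1))\mb$ if $P$ has height $h$ and its cover graph is a tree. This formula can fail as soon as there is one cycle. We show that it always holds up to an additive error controlled by the number of cycles: if the cover graph can be made a forest by deleting $c$ edges, then for large $n$,
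$$\La^{\#}(n,P)\leq \left(h+O\big((c+1)^{7}\log (2h)\big)\right)\mb .$$
Thus the middle levels are asymptotically optimal for all tall posets with few cycles, for both weak and induced copies. For subdivisions of a fixed poset, the error does not depend on $h$ at all.

The main tool is an exchange lemma for arbitrary functions on product spaces. It lets us insert prescribed elements into a long chain of a family, at a cost independent of the length of the chain.
\end{abstract}

\section{Introduction}

All posets in this paper are finite and non-empty. The \emph{height} of a poset $P$ is the number of elements in a longest chain, and the \emph{rank} $\rk_P(v)$ of $v\in P$ is the number of elements in a longest chain with top element $v$. The \emph{cover graph} of $P$ is its Hasse diagram, viewed as an undirected graph. The \emph{cycle rank} of $P$ is the least number of edges whose deletion turns the cover graph into a forest.

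A family $\F\subset 2^{[n]}$ contains a \emph{weak copy} of $P$ if there is an injection $\phi:P\to\F$ such that $v\leq w$ implies $\phi(v)\subset\phi(w)$. The copy is \emph{induced} if the converse implication holds too. We write $\La(n,P)$ and $\La^{\#}(n,P)$ for the maximum size of a family in $2^{[n]}$ with no weak, respectively no induced, copy of $P$. If $P$ has height $h$, the $h-1$ middle levels show that
\begin{equation}\label{lower}
\La^{\#}(n,P)\geq \La(n,P)\geq (h-1-o(1))\mb .
\end{equation}

The central problem of the area is to find the coefficient of $\mb$ in these two functions. Bukh \cite{B} and Griggs and Lu \cite{GL} conjectured that $\La(n,P)$ is always attained, asymptotically, by a union of middle levels. The main evidence was the case of trees, settled by Bukh for weak copies and by Boehnlein and Jiang for induced ones.

\begin{theorem}[Bukh \cite{B}, Boehnlein and Jiang \cite{BJ}]\label{tree}
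If $P$ has height $h$ and its cover graph is a tree, then $\La(n,P)$ and $\La^{\#}(n,P)$ are both $(h-1+o(1))\mb$.
\end{theorem}

The conjecture was also verified for several special posets with cycles. These include all sufficiently long crowns \cite{GL,L}, the posets constructed by Burcsi and Nagy \cite{BN}, and harps whose chains have pairwise different lengths \cite{GLL}. (A \emph{harp} is a union of chains sharing only their least and greatest elements.) However, Ellis, Ivan and Leader \cite{EIL} disproved the conjecture. Tompkins \cite{To} then showed that it fails even for the diamond, whose cover graph is a $4$-cycle. It is therefore natural to ask how much of Theorem \ref{tree} survives when cycles are allowed.

The general upper bounds say little about this. For weak copies, the coefficient is at most $(|P|+h)/2-1$ by \cite{BN}, and it is $O(h\log(|P|/h+2))$ by a theorem of Gr\'osz, Methuku and Tompkins \cite{GMT}. For induced copies, Methuku and P\'alv\"olgyi \cite{MP} proved that the coefficient is bounded in terms of $P$. Tomon \cite{T} improved their bound to $|P|^{c_h}$, where $c_h=2^{O(h\log h)}$. We shall also use the following result, conjectured by Lu and Milans \cite{LM}. The \emph{Lubell mass} of $\F\subset 2^{[n]}$ is $\ell(\F)=\sum_{A\in\F}\binom{n}{|A|}^{-1}$.

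\begin{theorem}[M\'eroueh \cite{M}]\label{mer}
For every poset $P$ there is a constant $\Lambda_P$ such that, for all $n$, every family $\F\subset 2^{[n]}$ with no induced copy of $P$ satisfies $\ell(\F)\leq\Lambda_P$.
\end{theorem}

In our arguments, the value of $\Lambda_P$ only affects how large $n$ has to be.

\subsection{Our results}

Our main result is that Theorem \ref{tree} is stable under the addition of cycles. Throughout, $C$ denotes an absolute constant, logarithms are natural, and ``$n$ sufficiently large'' means large in terms of $P$.

\begin{theorem}\label{mainthm}
Let $P$ be a poset of height $h$ and cycle rank $c$. Then, for $n$ sufficiently large,
$$\La^{\#}(n,P)\leq\left(h+C(c+1)^{7}\log(2h)\right)\mb .$$
\end{theorem}

The coefficient does not involve $|P|$, and nothing is assumed about the lengths or shapes of the cycles. Together with (\ref{lower}), the theorem determines both $\La(n,P)$ and $\La^{\#}(n,P)$ up to a factor tending to $1$ as $h\to\infty$, for all posets with $c\leq h^{1/8}$.

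We deduce Theorem \ref{mainthm} from a more general statement, which allows any number of cycles as long as they are spread out.

\begin{definition}
To \emph{add a leaf} to a poset at an element $v$ is to add a new element $w$ in one of two ways. Either $w$ is maximal and lies above exactly the elements $v'\leq v$, or $w$ is minimal and lies below exactly the elements $v'\geq v$.
\end{definition}

\begin{definition}\label{skel}
A poset $Q$ is a \emph{skeleton} of $P$ if $P$ can be built as follows.
\begin{enumerate}
\item Replace each $q\in Q$ by a non-empty chain $S_q$. For $q\neq q'$, let an element of $S_q$ be below an element of $S_{q'}$ if and only if $q<q'$. Call the resulting poset $P_0$.
\item Starting from $P_0$, add any number of leaves, one after another.
\end{enumerate}
The \emph{degree} of $Q$ is the maximum, over $q\in Q$, of the number of elements comparable to $q$, counting $q$ itself.
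\end{definition}

\begin{theorem}\label{skeletonthm}
Let $P$ be a poset of height $h$ with a skeleton $Q$ of degree $\Delta$, and let $m=\min\{|Q|,h\}$. Then, for $n$ sufficiently large,
$$\La^{\#}(n,P)\leq\left(h+C\Delta^{7}\log(2m)\right)\mb .$$
\end{theorem}

As $\Delta,m\leq|Q|$, we get the following bound, in which the error is independent of the height.

\begin{corollary}\label{cor}
If $P$ has height $h$ and a skeleton with $b$ elements, then $\La^{\#}(n,P)\leq(h+O(b^{8}))\mb$ for $n$ sufficiently large.
\end{corollary}

For example, take any fixed poset and replace the edges of its Hasse diagram by chains of arbitrary lengths. The corollary determines the coefficient of the resulting poset up to an additive constant, whatever the lengths are. This covers all harps with a given number of chains, including those with repeated lengths. Also, every poset is its own skeleton, so for large $n$ the exponent $c_h$ in Tomon's bound can be replaced by an absolute constant.

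Some polynomial dependence on $c$ is necessary in Theorem \ref{mainthm}. Place antichains of sizes $1,3,1,3,\dots,3,1$ on top of each other, with $t$ of size $3$, and put a chain of any length above them. This poset has cycle rank $c=2t$. Two sets with three others strictly between them differ in at least three elements, so $h-1+c/2$ consecutive levels contain no weak copy of it.

We have not optimized the exponents, and we do not know whether the factor $\log(2h)$ in Theorem \ref{mainthm} is needed. Our results also do not settle the question, mentioned in \cite{T}, of whether $\La^{\#}(n,P)=O(|P|)\mb$ for all $P$.

\subsection{Overview of the proof}

Suppose that $\F$ is somewhat larger than $h$ middle levels. Then a random maximal chain has a reasonable chance of meeting $\F$ in sets $H_1\subsetneq\dots\subsetneq H_L$, with $L$ somewhat larger than $h$. We assign to each chain $S_q$ a suitable interval between two of these sets.

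To create the required incomparabilities, we pick an element $x_q\notin H_L$ for each $q\in Q$. The sets representing $S_q$ are to contain exactly those $x_{q'}$ with $q'\leq q$. This way of encoding an order is standard; see for example \cite{AW,LM}. The difficulty is that we must now find a new long chain in $\F$ whose members contain prescribed elements, and we cannot afford to lose any constant fraction of its length.

This is done with the exchange lemma of Section \ref{sect:exchange}. We regard the time the random chain needs to collect the required members of $\F$ as a function of its first few elements. The lemma says that most new elements can be traded into these positions \emph{with no delay at all}, provided that a small random pool of further elements may be traded in with them. Exchanges of a few elements within single members of $\F$ were used in \cite{LM,M}. Here one exchange serves a whole chain.

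Finally, the leaves are added greedily. For this part we follow the idea of Bukh \cite{B} and Boehnlein and Jiang \cite{BJ} of pruning a collection of chains until each remaining set can be extended in many ways.

\section{The exchange lemma}\label{sect:exchange}

Let $\Omega$ be a finite set, and let $T$ be any function from $\Omega^R$ to a linearly ordered set. Consider an array $(w_{i,a})_{i\in[R],\,a\in[k]}$ of elements of $\Omega$, with $R$ rows and $k$ columns. Let
$$T_0=T(w_{1,1},\dots,w_{R,1})$$
be the value of $T$ on the first column.

\begin{definition}
An element $z\in\Omega$ is \emph{admissible} if there are $i\in[R]$ and $(z_1,\dots,z_R)\in\Omega^R$ such that $z_i=z$, every $z_j$ with $j\neq i$ is an entry of row $j$, and $T(z_1,\dots,z_R)\leq T_0$.
\end{definition}

\begin{lemma}\label{exchange}
Let $0<\delta<1$ and suppose that $(1-\delta)^{k-1}\leq 1/(4k)$. If the entries of the array are independent and uniform in $\Omega$, then the probability that more than $\delta|\Omega|$ elements are not admissible is at most $e^{-R/(8k)}$.
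\end{lemma}

\begin{proof}
For $i\in[R]$ and $z\in\Omega$, let
$$f_i(z)=\min T(z_1,\dots,z_{i-1},z,w_{i+1,1},\dots,w_{R,1}),$$
where the minimum is over all choices of an entry $z_j$ from each row $j<i$. Then $f_i(w_{i,1})\leq T_0$, so every $z$ with $f_i(z)\leq f_i(w_{i,1})$ is admissible. Define the events
\begin{align*}
E_i&:\quad f_i(w_{i,a})\leq f_i(w_{i,1})\text{ for all }a\in[k],\\
G_i&:\quad f_i(z)>f_i(w_{i,1})\text{ for more than }\delta|\Omega|\text{ elements }z.
\end{align*}
Let $\zeta$ be the number of $i$ for which $E_i$ holds, and $\xi$ the number of $i$ for which $E_i\cap G_i$ holds. If more than $\delta|\Omega|$ elements are not admissible, then every $G_i$ holds, so $\xi=\zeta$. We show that $\xi$ tends to be small and $\zeta$ tends to be large, by exposing the array in two different orders.

First, expose the first column, and then the rest of rows $1,2,\dots,R$ in turn. Just before the rest of row $i$ is exposed, we know $f_i$, whether $G_i$ holds, and whether $E_j\cap G_j$ holds for each $j<i$. If $G_i$ holds, then $E_i$ has conditional probability at most $(1-\delta)^{k-1}\leq1/(4k)$. Hence
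$$\EE\,2^{\xi}\leq\left(1+\frac1{4k}\right)^R.$$

Second, expose every row as an unordered multiset, and then the first entries of rows $R,R-1,\dots,1$ in turn. Just before $w_{i,1}$ is exposed, we know $f_i$ and whether $E_j$ holds for each $j>i$. The entry $w_{i,1}$ is then a uniformly random member of the multiset of row $i$, so $E_i$ has conditional probability at least $1/k$. Hence
$$\EE\,2^{-\zeta}\leq\left(1-\frac1{2k}\right)^R.$$

By the Cauchy--Schwarz inequality,
\[
\PP(\xi=\zeta)\leq\EE\,2^{(\xi-\zeta)/2}\leq\left(\EE\,2^{\xi}\cdot\EE\,2^{-\zeta}\right)^{1/2}\leq e^{-R/(8k)}.\qedhere
\]
\end{proof}

\section{Posets with a skeleton of small degree}

In this section we prove Theorem \ref{skeletonthm}, and then derive Theorem \ref{mainthm}.

Call a family \emph{central} if the size of each member is within $n^{2/3}$ of $n/2$. By Chernoff's inequality, any family in $2^{[n]}$ can be made central by deleting $o\big(\mb\big)$ sets. Throughout the section, $\F\subset2^{[n]}$ is a central family with no induced copy of $P$.

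Let $\Ch$ be a uniformly random maximal chain in $2^{[n]}$, and let $N=|\Ch\cap\F|$, so that $\EE N=\ell(\F)$. We denote the members of $\Ch\cap\F$ by $H_1\subsetneq\dots\subsetneq H_N$.

\subsection{Pruning the chains}

\begin{lemma}\label{prune}
There is an $\epsilon>0$, depending only on $P$, with the following property. Let $u_0$ be a positive integer such that $\ell(\F)\geq h+u_0+2$. Then there are an integer $u>u_0$ and a set $\Pi$ of maximal chains, each containing at least $L=h+u$ members of $\F$, such that
\begin{enumerate}
\item[(a)] $\PP(\Ch\in\Pi)\geq 1/(2u^2)$;
\item[(b)] if $j\in[L]$ and $A$ belongs to $\F_j=\{H_j(\Ch):\Ch\in\Pi\}$, then
$$\PP(\Ch\in\Pi\text{ and }H_j=A\mid A\in\Ch)\geq\epsilon .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_P$ be given by Theorem \ref{mer}. Given that $A\in\Ch$, the expected number of members of $\Ch\cap\F$ containing $A$ is the Lubell mass of $\{B\setminus A:A\subset B\in\F\}$ in $2^{[n]\setminus A}$. This is at most $\Lambda$. Therefore $\EE N^2\leq2\Lambda\,\ell(\F)\leq2\Lambda^2$.

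Let $u_1=\lceil2\Lambda^2\rceil$. Markov's inequality gives
$$\sum_{u>u_1}\PP(N\geq h+u)\leq\sum_{u>u_1}\frac{2\Lambda^2}{u^2}\leq1 .$$
On the other hand, $\sum_{u>u_0}\PP(N\geq h+u)\geq\EE N-h-u_0\geq2$. Since $\sum_{u>u_0}u^{-2}<1$, there is a $u$ with $u_0<u\leq u_1$ and $\PP(N\geq h+u)\geq u^{-2}$.

Set $\epsilon=1/(2u_1^2(h+u_1)\Lambda)$, and initially let $\Pi$ consist of all maximal chains with $N\geq L$. As long as some pair $(A,j)\in\F\times[L]$ satisfies
$$0<\PP(\Ch\in\Pi\text{ and }H_j=A\mid A\in\Ch)<\epsilon,$$
delete from $\Pi$ all chains with $H_j=A$. When the process stops, (b) holds. Each pair is used at most once, so the deleted chains have total probability at most $\epsilon L\,\ell(\F)\leq1/(2u^2)$. This proves (a).
\end{proof}

\subsection{Flexible intervals}

Let $L$, $\Pi$ and $\F_1,\dots,\F_L$ be as in Lemma \ref{prune}. For $1\leq\alpha\leq\beta\leq L$, an \emph{$(\alpha,\beta)$-chain} is a sequence
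$$B_\alpha\subsetneq B_{\alpha+1}\subsetneq\dots\subsetneq B_\beta\qquad\text{with }B_j\in\F_j\text{ for every }j.$$

Let $A_0$ be the member of $\Ch$ of size $\lceil n/2-n^{2/3}\rceil-1$, which is smaller than every member of $\F$, and let $V=[n]\setminus A_0$. If $z$ is a tuple of elements of $V$, or a sequence of such tuples, we write $\underline z$ for the set of elements of $V$ occurring in it.

\begin{definition}
Fix $\alpha\leq\beta$, a positive integer $s$ and $\delta>0$. A tuple $z\in V^s$ \emph{fits} the interval $[A,B]$ if there is an $(\alpha,\beta)$-chain with
$$A\cup\underline z\subset B_\alpha\qquad\text{and}\qquad B_\beta\subset B\cup\underline z .$$
The interval is \emph{$(\alpha,\beta,s)$-flexible} if all but at most $\delta|V|^s$ tuples fit it.
\end{definition}

The point of the next lemma is that neither the margin $K$ nor the probability bound depends on the length $\beta-\alpha$.

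\begin{lemma}\label{flexible}
Let $\delta,k,R$ be as in Lemma \ref{exchange}, let $K\geq kRs$ be an integer, and let $K<\alpha\leq\beta\leq L-K$. The probability that $\Ch\in\Pi$ and $[H_{\alpha-K},H_{\beta+K}]$ is not $(\alpha,\beta,s)$-flexible is at most $e^{-R/(8k)}$.
\end{lemma}

\begin{proof}
Generate $\Ch$ as follows. Choose its part up to $A_0$, and then draw independent uniform elements $y_1,y_2,\dots$ of $V$, with repetitions allowed. The distinct sets among $Y_t=A_0\cup\{y_1,\dots,y_t\}$ form the rest of $\Ch$. For $j\leq N$, let $\sigma_j$ be the first $t$ with $Y_t=H_j$, and let $\sigma_j=\infty$ for $j>N$. These are stopping times, and $\sigma_{j+1}\geq\sigma_j+1$.

Let $\sigma=\sigma_{\alpha-K}$. If $\sigma=\infty$, then $\Ch\notin\Pi$. So assume that $\sigma<\infty$, condition on everything up to time $\sigma$, and write $A=H_{\alpha-K}$.

We generate the remaining draws in a particular way. Let $(w_{i,a})$ be an $R\times k$ array of independent uniform elements of $\Omega=V^s$. Independently, let $y'_1,y'_2,\dots$ be independent uniform elements of $V$. For $w\in\Omega^R$, let $T(w)$ be the least $t\geq0$ such that the sets
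$$A\cup\underline w\cup\{y'_1,\dots,y'_i\},\qquad 0\leq i\leq t,$$
include an $(\alpha,\beta)$-chain, and let $T(w)=\infty$ if there is no such $t$. As before, $T_0$ is the value of $T$ on the first column. Now let $y_{\sigma+1},y_{\sigma+2},\dots$ consist of, in this order,
\begin{enumerate}
\item the $Rs$ coordinates in the first column;
\item $y'_1,\dots,y'_{T_0}$;
\item the $(k-1)Rs$ coordinates in the other columns;
\item $y'_{T_0+1},y'_{T_0+2},\dots$.
\end{enumerate}
If $T_0=\infty$, the second stage never ends. Each term is a variable that has not been used before, and the earlier terms determine which variable is used next. So the terms are independent and uniform, as they should be.

Suppose that $\Ch\in\Pi$. We claim that
\begin{equation}\label{time}
\sigma+Rs+T_0\leq\sigma_\beta .
\end{equation}
Indeed, $\sigma_\alpha\geq\sigma+K\geq\sigma+Rs$. If (\ref{time}) failed, then $H_\alpha,\dots,H_\beta$ would all be among the sets $A\cup\underline w\cup\{y'_1,\dots,y'_i\}$ with $0\leq i<T_0$, where $w$ is the first column. They form an $(\alpha,\beta)$-chain, contradicting the definition of $T_0$.

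By (\ref{time}), the third stage is over by time $\sigma_\beta+K\leq\sigma_{\beta+K}$. Thus $H_{\beta+K}$ contains $y'_1,\dots,y'_{T_0}$ and every element of $V$ occurring in the array.

Now let $z\in\Omega$ be admissible, as witnessed by $w'=(z_1,\dots,z_R)$. Since $T(w')\leq T_0<\infty$, there is an $(\alpha,\beta)$-chain whose members contain $A\cup\underline{w'}\supset A\cup\underline z$ and are contained in
$$A\cup\underline{w'}\cup\{y'_1,\dots,y'_{T_0}\}\subset H_{\beta+K}\cup\underline z .$$
So every admissible tuple fits $[H_{\alpha-K},H_{\beta+K}]$. The function $T$ is determined by the sequence $(y'_i)$, which is independent of the array. Conditioning on this sequence and applying Lemma \ref{exchange} finishes the proof.
\end{proof}

\subsection{Finding $P$}

\begin{proof}[Proof of Theorem \ref{skeletonthm}]
Set
$$\delta=\frac1{4\Delta^2},\qquad k=\left\lceil\frac4\delta\log\frac1\delta\right\rceil+1,\qquad D=32k^2\Delta^2,\qquad u_0=\lceil6D\log(Dm)\rceil .$$
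As $\delta\leq1/4$, we have $(1-\delta)^{k-1}\leq\delta^4\leq1/(4k)$. Moreover,
$$u_0=O\big(\Delta^6\log^2(2\Delta)\log(2\Delta m)\big)=O\big(\Delta^7\log(2m)\big).$$

Suppose for contradiction that $n$ is large and some family of size at least $(h+u_0+3)\mb$ contains no induced copy of $P$. It has a central subfamily $\F$ with $\ell(\F)\geq h+u_0+2$. Apply Lemma \ref{prune} to get $u>u_0$, $L=h+u$, $\Pi$ and $\F_1,\dots,\F_L$, and set
$$R=\left\lfloor\frac u{2k\Delta^2}\right\rfloor,\qquad K=kR\Delta .$$
Then $2\Delta K\leq u$ and $R/(8k)\geq u/D$.

We first decide which family $\F_j$ will host each element of $P$. Let $P_0$ and the chains $S_q$ be as in Definition \ref{skel}. For $v\in S_q$ let $q(v)=q$, and for a leaf $w$ added at $v$ let $q(w)=q(v)$. Define
$$j(v)=\rk_P(v)+\big(2\rk_Q(q(v))-1\big)K .$$
Since $1\leq\rk_Q(q)\leq\Delta$, we have $K<j(v)\leq L-K$ for every $v\in P$.

For $q\in Q$, let $\alpha_q$ and $\beta_q$ be the least and greatest values of $j$ on $S_q$, and let $s_q\leq\Delta$ be the number of elements $q'\leq q$. Both rank functions are strictly increasing, so
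\begin{equation}\label{gap}
\beta_q+K<\alpha_{q'}-K\qquad\text{whenever }q<q'.
\end{equation}

\begin{claim}\label{goodchain}
There is a chain $\Ch\in\Pi$ for which $[H_{\alpha_q-K},H_{\beta_q+K}]$ is $(\alpha_q,\beta_q,s_q)$-flexible for every $q\in Q$.
\end{claim}

\begin{proof}
The triple $(\alpha_q,\beta_q,s_q)$ is determined by $s_q$, $\rk_Q(q)$ and the ranks in $P$ of the two ends of $S_q$. Hence there are at most $\min\{|Q|,h^2\Delta^2\}\leq m^2\Delta^2$ different triples. Let $x=u/D$. By Lemma \ref{flexible} and Lemma \ref{prune}(a), it suffices to show that $m^2\Delta^2e^{-x}<1/(2u^2)$.

We have $x>6\log(Dm)>9$, so $x^2\leq e^{x/2}$ and $(Dm)^3<e^{x/2}$. Using $2\Delta^2\leq D$, we get
\[
2u^2m^2\Delta^2\leq x^2(Dm)^3<e^x.\qedhere
\]
\end{proof}

Fix such a chain, together with its sets $A_0$, $V$ and $H_1,\dots,H_L$. Call an induced copy $\phi$ of a subposet of $P$ \emph{proper} if $\phi(v)\in\F_{j(v)}$ for every $v$ in its domain.

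\begin{claim}\label{core}
There is a proper copy $\phi$ of $P_0$ in which every set differs from $A_0$ in $O_P(n^{2/3})$ elements.
\end{claim}

\begin{proof}
Choose elements $x_q\in V$, for $q\in Q$, independently and uniformly. Let $z_q\in V^{s_q}$ list the elements $x_{q'}$ with $q'\leq q$, in some fixed order. The event that $z_q$ does not fit $[H_{\alpha_q-K},H_{\beta_q+K}]$, with parameters $\alpha_q,\beta_q$, has probability at most $\delta$. It shares variables with at most $\Delta^2$ other such events. Since $2\delta(1-2\delta)^{\Delta^2}\geq\delta$, the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} shows that all the tuples fit with probability at least $(1-2\delta)^{|Q|}\geq2^{-|Q|}$.

We have $|V|\geq n/2$ and $|H_L\setminus A_0|\leq2n^{2/3}+1$. So the probability that two of the $x_q$ coincide, or that one of them lies in $H_L$, is $O_P(n^{-1/3})$. Thus we can fix distinct elements $x_q\notin H_L$ for which all the tuples fit.

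For each $q$, take an $(\alpha_q,\beta_q)$-chain $(B^q_j)$ witnessing that $z_q$ fits, and set $\phi(v)=B^q_{j(v)}$ for $v\in S_q$. Then $\phi$ is strictly increasing on $S_q$, and
$$H_{\alpha_q-K}\cup\underline{z_q}\ \subset\ \phi(v)\ \subset\ H_{\beta_q+K}\cup\underline{z_q}.$$
Let $v\in S_q$ and $v'\in S_{q'}$ with $q\neq q'$. If $q<q'$, then $\underline{z_q}\subset\underline{z_{q'}}$, and (\ref{gap}) gives $\phi(v)\subset\phi(v')$. Otherwise, $x_q\in\phi(v)\setminus\phi(v')$. So $\phi$ is an induced copy, and it has the required properties.
\end{proof}

It remains to add the leaves, one at a time. Suppose that $\phi$ is a proper copy of the poset built so far, in which every set differs from $A_0$ in $O_P(n^{2/3})$ elements. Let the next leaf $w$ be added at $v$, and put $A=\phi(v)$.

Assume first that $w>v$, so that $j(w)>j(v)$. For each element $v'\not\leq v$ embedded so far, pick one element of $\phi(v')\setminus A$, and let $Z$ be the set of picked elements. Take a new uniformly random maximal chain $\Ch'$ through $A$. With probability $1-O_P(n^{-1/3})$, the following both hold:
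\begin{itemize}
\item the first element that $\Ch'$ adds to $A$ lies in none of the sets embedded so far;
\item none of the first $\lceil2n^{2/3}\rceil$ elements that $\Ch'$ adds to $A$ lies in $Z$.
\end{itemize}
Since $A\in\F_{j(v)}$, Lemma \ref{prune}(b) shows that $\Ch'\in\Pi$ and $H_{j(v)}(\Ch')=A$ with probability at least $\epsilon$. For large $n$, some $\Ch'$ has all these properties. Set $\phi(w)=H_{j(w)}(\Ch')\in\F_{j(w)}$.

This set properly contains $A$, and $|\phi(w)\setminus A|\leq2n^{2/3}$ because $\F$ is central. By the first property, $\phi(w)$ is contained in no earlier set. By the second, it avoids $Z$, so it contains $\phi(v')$ if and only if $v'\leq v$. Hence the extended copy is proper, and its sets still differ from $A_0$ in $O_P(n^{2/3})$ elements.

The case $w<v$ is symmetric. Let $Z$ contain one element of $A\setminus\phi(v')$ for each embedded $v'\not\geq v$, and follow $\Ch'$ downwards from $A$. Require that the first element removed lies in all the sets embedded so far, and that none of the first $\lceil2n^{2/3}\rceil$ elements removed lies in $Z$. Again, set $\phi(w)=H_{j(w)}(\Ch')$.

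After at most $|P|$ steps we have an induced copy of $P$ in $\F$, a contradiction.
\end{proof}

To finish, we show that a poset with few cycles has a skeleton of small degree. The skeleton may still have many elements, since a cycle can change direction any number of times.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{skeletonthm}, it is enough to find a skeleton of degree at most $12c+5$.

If an element $w$ has exactly one neighbour in the cover graph, then the poset arises by adding $w$ as a leaf, and deleting $w$ creates no new cover relations. Delete such elements one at a time for as long as possible, and call the result $P_0$. It has cycle rank $c$, and its cover graph has no vertex of degree one. The sum of $\deg(v)-2$ over its non-isolated vertices is at most $2c$. Consequently, the degrees that are at least $3$ add up to at most $6c$.

Call an element of $P_0$ \emph{straight} if it has exactly one upper cover and exactly one lower cover. Partition $P_0$ into \emph{pieces}: each connected component of the subgraph induced by the straight elements is a piece, and every other element is a piece by itself. Each piece is a chain. A saturated chain can leave a piece upwards only through its top element, and downwards only through its bottom element. So an element outside a piece has the same relation to all elements of that piece. It follows that the subposet $Q$ formed by one representative from each piece is a skeleton of $P$.

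Fix $v\in P_0$. Any other element $v'$ comparable to $v$ is the end of a saturated chain going up or down from $v$. Let $v''$ be the last element before $v'$ on this chain that either equals $v$ or has degree at least $3$. All elements strictly between $v''$ and $v'$ on the chain are straight. So once we know $v''$ and the edge along which the chain leaves it, there are at most two pieces in which $v'$ can lie. There are at most $6c+2$ choices for $v''$ together with this edge. Hence $Q$ has degree at most $1+2(6c+2)=12c+5$.
\end{proof}

\end{document}
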